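\documentclass[pre,aps,twocolumn,floatfix,showpacs]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\dd}[2]{\frac{d #1}{d #2}}

\begin{document}

\title{An Exact Solution for the Finite Capacity Anomaly in 3-Wave Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an exact and rigorous description of the transient which precedes the
Kolmogorov--Zakharov (KZ) cascade in the isotropic 3-wave kinetic equation,
backscatter included, when the interaction kernel is proportional to the product
of the three resonant frequencies. The KZ spectrum is then $\w^{-3}$. We prove
that all solutions with rapidly decaying initial data and forcing converge to a
single, explicit self-similar form whose wake is $\w^{-7/2}$. The finite capacity
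anomaly is therefore exactly $1/2$. The singular time, $t^*$, and the amplitude of
the wake are determined by two moments of the data and forcing. After $t^*$, the
energy lost to infinite frequency grows like $(t-t^*)^3$, and KZ scaling holds in
a time-averaged sense above a frequency which falls like $(t-t^*)^{-2}$.
\end{abstract}

\pacs{47.35.-i, 47.27.eb, 05.20.Dd}
\maketitle

A large ensemble of weakly interacting dispersive waves, whether on a fluid
surface, in a plasma or in a Bose gas, can be described by a kinetic equation for
its wave action spectrum, $N_\w(t)$ \cite{ZLF92}. If energy is supplied at low
frequencies and removed only at very high ones, the interactions must carry it
across the intervening range in a cascade. We consider isotropic systems dominated
by 3-wave resonances. When the spatial dimension equals the degree of the
dispersion relation, the 3-wave kinetic equation (3WKE) reads \cite{CON2009,CN2010}
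\begin{equation}
\label{eq-3WKE}
\pd{N_\w}{t}=\int_0^\w\!\! R(\w',\w-\w')\,d\w'
-2\!\int_0^\infty\!\! R(\w,\w')\,d\w'+f_\w ,
\end{equation}
where $f_\w\ge0$ is a time-independent source and
\[
R(\w_1,\w_2)=K(\w_1,\w_2)
\left[N_{\w_1}N_{\w_2}-N_{\w_1+\w_2}(N_{\w_1}+N_{\w_2})\right].
\]
The first product in $R$ transfers energy forward and the other two describe
backscatter. For a kernel, $K$, homogeneous of degree $\lambda$, the
Kolmogorov--Zakharov (KZ) spectrum, $N_\w\propto\w^{-(\lambda+3)/2}$, is a
stationary state of constant energy flux. If $\lambda>1$ its high frequency tail
contains finite energy, and the cascade is said to have finite capacity.

A finite capacity cascade is expected to begin with a front which reaches
$\w=\infty$ at a finite time, $t^*$ \cite{FS1991}. The dynamical scaling
hypothesis is that, as $t\to t^*$,
\begin{equation}
\label{eq-scaling}
N_\w(t)\sim\kappa\,s(t)^a\,F\left(\frac{\w}{s(t)}\right),
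\end{equation}
with $s(t)\to\infty$ and $F(x)\propto x^a$ for small $x$, so that a spectrum
$\w^a$ is left in the wake of the front. Energy conservation does not fix $a$,
and the self-similarity is of the second kind. Simulations of several kinetic
equations and of their differential approximations \cite{GNNP2000,LLPR2001,CNP03}
indicated that $a$ differs from its KZ value. Connaughton and Newell
\cite{CN2010} measured this finite capacity anomaly for Eq.~(\ref{eq-3WKE}).
For $K=\w_1\w_2$, for example, they obtained $-a=2.578\pm0.021$ against the KZ
value of $2.5$. They also observed that the KZ spectrum appears after $t^*$,
starting from high frequencies.

Much of the subsequent progress concerns differential models, for which
Eq.~(\ref{eq-scaling}) leads to ordinary differential equations. These have been
analysed before the singularity \cite{GNMSC2014,TNGM2015}, exactly in the case of
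first order models, and after it \cite{NG2017}. For true collision integrals the
exponent has been computed numerically \cite{BGMN2017,SGMN2021}, and recent
analysis takes the existence of $F$ as an assumption \cite{EV2026}. Rigorous work
on 3-wave equations shows that energy escapes to infinite frequency
\cite{ST2020,ST2026} but does not identify the transient spectrum. Without
backscatter, Eq.~(\ref{eq-3WKE}) is the Smoluchowski equation. Its one classical
solvable kernel of finite capacity, $\w_1\w_2$, does obey dynamical scaling
\cite{MP2004}, but with no anomaly. We know of no published wave kinetic equation
for which an anomalous exponent has been found exactly, or for which
Eq.~(\ref{eq-scaling}) has been proved with such an exponent.

In this article we do both for the kernel
\begin{equation}
\label{eq-kernel}
K(\w_1,\w_2)=\tfrac12\,\w_1\,\w_2\,(\w_1+\w_2),
\end{equation}
which has $\lambda=3$. No approximation is made to the collision integral. We
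first state the results. We then transform the 3WKE into a nonlinear diffusion
equation, identify a combination of moments which selects $a=-7/2$, and obtain
$F$ explicitly. Next we prove that this solution attracts all others. Finally we
follow the spectrum through the singularity and show that KZ scaling spreads from
right to left.

Let $M_\sigma(t)=\int\w^\sigma N_\w(t)\,d\w$ and
$P_\sigma=\int\w^\sigma f_\w\,d\w$. We assume only that $M_\sigma(0)$ and
$P_\sigma$ are finite for all $\sigma\ge1$ and that $M_3(0)+P_3>0$. This includes
forcing from rest and free decay, and delta functions are allowed. Solutions are
understood in the weak sense of Eq.~(\ref{eq-weak}) below. They exist for all time
(Appendix~\ref{app-regularity}), and our results hold for every one of them. Define
\begin{equation}
\label{eq-tstar}
t^*=\int_{M_3(0)}^\infty\frac{dM}{6M^2+P_3},\qquad
s(t)=\left(\frac{M_5}{12M_3}\right)^{1/2}.
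\end{equation}
We write $E=M_1$ for the energy, $J=P_1$ for its injection rate and
$\Delta(t)=E(0)+Jt-E(t)$ for the energy lost to infinite frequency. The energy
above a frequency $\W$ is $T(\W,t)=\int_\W^\infty\w N_\w\,d\w$. The flux,
$\Pi(\W,t)$, is the rate at which the collision integral drains the energy below
$\W$, measured with the smooth filter $\W^2/(\W^2+\w^2)$. On the KZ spectrum,
$N_\w=\pi^{-1}\sqrt{2J}\,\w^{-3}$, one has $\Pi=J$ and $\W^2T^2=2J/\pi^2$.
We shall prove three statements.

{\em (A) The limit $\kappa=\lim_{t\uparrow t^*}(3M_3^5/4M_5)^{1/4}$ is finite and
positive, and $s(t)\sim[12\kappa(t^*-t)]^{-2}$. Eq.~(\ref{eq-scaling}) holds with
$a=-7/2$ and
\begin{equation}
\label{eq-F}
F(x)=\frac{512}{\pi^{3/2}\,x^3}\int_0^\infty
\frac{v^{5/2}\,e^{-v}}{(16v^2+x^2)^2}\,dv ,
\end{equation}
in the sense that, for every bounded continuous $g$,
\[
\lim_{t\uparrow t^*}s^{-1/2}\!\!\int\! g\left(\frac{\w}{s}\right)\w^3N_\w\,d\w
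=\kappa\!\int\! g(x)\,x^3F(x)\,dx .
\]}

{\em (B) If $\W\to\infty$ and $\W\,(t-t^*)^2\to0$, with $t$ on either side of
$t^*$ or equal to it, then
\begin{equation}
\label{eq-wake}
T(\W,t)\sim\sqrt{\frac{2}{\pi}}\;\kappa\,\W^{-3/2},\qquad
\Pi(\W,t)\sim\frac{24\kappa^2}{\W}.
\end{equation}}

{\em (C) Let $\langle\cdot\rangle$ denote the average over $t^*<t<t^*+\theta$.
For all sufficiently small $\theta>0$ and all $\W\ge4(\kappa\theta)^{-2}$, the
ratios
\begin{equation}
\label{eq-ratios}
\frac{\Delta(t^*+\theta)}{\kappa^4\theta^3},\qquad
\frac{\langle\Pi(\W)\rangle}{\kappa^4\theta^2},\qquad
\frac{\W^2\langle T(\W)^2\rangle}{\kappa^4\theta^2}
\end{equation}
lie between two positive absolute constants.}

Statement (B) is the integrated form of
$N_\w\sim3\kappa(2\pi)^{-1/2}\,\w^{-7/2}$. Statement (C) says that, above a
frequency of order $(\kappa\theta)^{-2}$, this wake has been replaced by KZ
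scaling with a flux of order $\kappa^4\theta^2$.

The special feature of the kernel (\ref{eq-kernel}) appears in the weak form of
the equation. Let $\mu_t(d\w)=\w N_\w(t)\,d\w$ be the energy distribution and put
\[
\D[\psi]=\psi(\w_1+\w_2)+\psi(|\w_1-\w_2|)-2\psi(\w_1)-2\psi(\w_2).
\]
Appendix~\ref{app-weak} shows that Eq.~(\ref{eq-3WKE}) becomes
\begin{equation}
\label{eq-weak}
\dd{}{t}\!\int\!\chi\,d\mu_t=\frac12\iint\!\D[\w^2\chi]\,d\mu_t\,d\mu_t
+\int\!\chi\,\w f_\w\,d\w .
\end{equation}
By a solution we mean a measurable family of nonnegative measures on
$[0,\infty)$, with $E(t)$ locally bounded, which satisfies the time integral of
Eq.~(\ref{eq-weak}) for every continuous $\chi$ with $\w^2\chi$ bounded. We call
such $\chi$ admissible. Now $\D[\w^2]=0$, and
\begin{equation}
\label{eq-factor}
\D[1-\cos q\w]=-2\,(1-\cos q\w_1)(1-\cos q\w_2).
\end{equation}
This factorisation suggests that we work with
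\begin{equation}
\label{eq-u}
u(q,t)=\int(1-\cos q\w)\,d\mu_t,\qquad q\ge0 ,
\end{equation}
and with the same transform, $h(q)$, of $\w f_\w$. On a power law,
$N_\w\propto\w^{-x}$, this integral converges for $2<x<4$. The KZ spectrum and the
wake both lie inside this window of locality.

We shall also need the smoothed version of $T$,
\[
Z(\W,t)=\int\frac{\w^2\,d\mu_t}{\W^2+\w^2}
=\int_0^\infty\! e^{-y}\,u(y/\W,t)\,dy .
\]
Its counterpart for the source, $Z_f$, is at most $P_3/\W^2$. If
$\chi=\W^2/(\W^2+\w^2)$ then
$\w^2\chi=\W^2\int_0^\infty e^{-y}[1-\cos(y\w/\W)]\,dy$, so
Eqs.~(\ref{eq-weak}) and (\ref{eq-factor}) give
\begin{eqnarray}
\label{eq-flux}
&&\Pi(\W,t)=\W^2\int_0^\infty e^{-y}\,u(y/\W,t)^2\,dy,\\
\label{eq-balance}
&&\pd{V}{t}=\Pi+Z_f,\qquad V(\W,t)=Z(\W,t)+\Delta(t).
\end{eqnarray}
Letting $\W\to\infty$ shows that $\Delta(t)=\lim\int_0^t\Pi\,dt'$. In particular
$\Delta$ is nonnegative and nondecreasing. The inequality
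$1-\cos yz\le(2+y^2/2)\,z^2/(1+z^2)$ implies
\begin{equation}
\label{eq-uZ}
u(y/\W,t)\le(2+y^2/2)\,Z(\W,t).
\end{equation}
Inserting this in Eq.~(\ref{eq-flux}), and using the Cauchy--Schwarz inequality
for the opposite bound, we obtain
\begin{equation}
\label{eq-riccati}
\W^2Z^2\le\Pi\le14\,\W^2Z^2 .
\end{equation}
Eqs.~(\ref{eq-flux})--(\ref{eq-riccati}) are valid at all times.

For $t<t^*$ we show in Appendix~\ref{app-regularity} that $\Delta=0$, that all
moments with $\sigma\ge1$ are finite, and that $u$ is a classical solution of
\begin{equation}
\label{eq-PME}
\pd{u}{t}=\frac{\partial^2(u^2)}{\partial q^2}+h(q),
\end{equation}
the porous medium equation with a source. Two bodies of earlier work meet here.
The equation obeyed by $E-u$ is that of the Markovian random coupling model of
Burgers turbulence \cite{BRI1973,FLB1974}, for which global existence and the
blow-up of the second derivative at the origin are known \cite{BPFS1979}. In the
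theory of porous media, the persistence of a quadratic zero of $u$ is called a
waiting time, and a continuous family of similarity solutions is available to
describe how it ends \cite{LOT1982,KC1982,ACK1983,LAC1983}. Our task is to find
which of them the kinetic equation selects and to prove convergence to it.

Write $u=Aq^2-Bq^4+O(q^6)$ and $h=h_2q^2-h_4q^4+O(q^6)$, where $A=M_3/2$,
$B=M_5/24$, $h_2=P_3/2$ and $h_4=P_5/24$. Matching powers of $q$ in
Eq.~(\ref{eq-PME}) gives the closed system
\begin{equation}
\label{eq-moments}
\dot A=12A^2+h_2,\qquad\dot B=60AB+h_4 .
\end{equation}
Thus $A$ diverges at $t^*$. With $\tau=t^*-t$ we have $A\le1/(12\tau)$ and
$A=1/(12\tau)+O(\tau)$. Moreover
\[
\dd{}{t}\log\frac{A^5}{B}=\frac{5h_2}{A}-\frac{h_4}{B}
\]
is bounded near $t^*$, since $A$ and $B$ are positive and increasing. Hence
$A^5/B$ has a finite positive limit, $\kappa^4$. As $s^2=B/A$, it follows that
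\begin{equation}
\label{eq-s}
A\sim\kappa\,s^{1/2},\qquad s\sim(12\kappa\tau)^{-2}.
\end{equation}
In free decay $M_3^5/M_5$ is exactly conserved, so $\kappa$ can be read from the
initial data. For forcing from rest, put $\phi=\sqrt{6P_3}\,t$. Then
$M_3=\sqrt{P_3/6}\,\tan\phi$ and
$M_5=P_5(6P_3)^{-1/2}\sec^5\!\phi\int_0^\phi\cos^5\!\phi'\,d\phi'$, which gives
\[
t^*=\frac{\pi}{2\sqrt{6P_3}},\qquad\kappa^4=\frac{5P_3^3}{128P_5}.
\]

The invariant $M_3^5/M_5$ does the job which the energy cannot do. If
$M_\sigma\propto s^{\sigma+1+a}$, as Eq.~(\ref{eq-scaling}) suggests, its
constancy requires $5(4+a)=6+a$, or $a=-7/2$. This is not yet a proof, because a
moment can be dominated by frequencies far above the front. We shall see that this
happens for $M_7$.

To construct the scaling function, consider
\begin{equation}
\label{eq-U}
U(q,t)=A\,s^{-2}\,\Phi(sq).
\end{equation}
In the absence of forcing $\dot s=24As$, and $U$ solves Eq.~(\ref{eq-PME})
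precisely when
\begin{equation}
\label{eq-profile}
(\Phi^2)''=24\,y\,\Phi'-36\,\Phi .
\end{equation}
A solution is given in parametric form by
\begin{equation}
\label{eq-Phi}
y=z+z^2,\qquad\Phi=z^2(1+2z)=y^2-z^4,\qquad z\ge0 .
\end{equation}
Indeed $\Phi'=2z(1+3z)/(1+2z)$ and $(\Phi^2)'=4z^3(1+3z)$, so both sides of
Eq.~(\ref{eq-profile}) equal $12z^2(1+4z)/(1+2z)$. As a particular solution of the
porous medium equation, this is known \cite{PZ2004}. It satisfies
\begin{equation}
\label{eq-PhiBounds}
0\le\Phi(y)\le\min(y^2,2y^{3/2}),
\end{equation}
with $\Phi=y^2-y^4+O(y^5)$ at zero and $\Phi\sim2y^{3/2}$ at infinity.

We must check that $\Phi$ is the transform of a positive spectrum. Using
$\int_0^\infty(b^2+x^2)^{-2}\cos(xy)\,dx=\pi(1+by)e^{-by}/(4b^3)$ with $b=4v$,
we find from Eq.~(\ref{eq-F}) that
\begin{eqnarray}
\nonumber
\int_0^\infty\!\!\cos(xy)\,x^3F\,dx&=&
\frac{2}{\sqrt\pi}\int_0^\infty\frac{1+4vy}{\sqrt v}\,e^{-v(1+4y)}\,dv\\
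\label{eq-cosine}
&=&\frac{3}{1+2z}-\frac{1}{(1+2z)^3}=\Phi''(y).\qquad
\end{eqnarray}
Since $\Phi(0)=\Phi'(0)=0$, this says that
$\Phi(y)=\int(1-\cos xy)\,xF\,dx$. The substitution $v=xv'/4$ in
Eq.~(\ref{eq-F}) gives the behaviour at small $x$, and dominated convergence gives
that at large $x$:
\begin{equation}
\label{eq-tails}
F(x)\sim
\begin{cases}
3(2\pi)^{-1/2}\,x^{-7/2},&x\to0,\\
960\,\pi^{-1}\,x^{-7},&x\to\infty .
\end{cases}
\end{equation}

We now prove (A). Take $U$ from Eq.~(\ref{eq-U}), with the $A(t)$ and $s(t)$ of
the true solution, forced or not, for $t$ in some interval $[t_0,t^*)$ with
$t_0>0$. The terms of order $q^2$ and $q^4$ in $u$ and $U$ then agree, so that
$w=u-U$ is $O(q^5)$ at zero, locally uniformly in time. This allows us to measure
$w$ in the singular norm
\[
\|w\|=\int_0^\infty|w(q)|\,q^{-11/2}\,dq .
\]
The use of a weight to expose the stability of a front goes back to Sattinger
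\cite{SAT1976}. The difference obeys
\begin{equation}
\label{eq-w}
\partial_tw=\partial_q^2(u^2-U^2)+r,\qquad
r=h-\partial_tU+\partial_q^2(U^2).
\end{equation}
By Eq.~(\ref{eq-profile}),
\[
\partial_tU-\partial_q^2(U^2)=\Big(\frac{\dot A}{A}-12A\Big)U
+\Big(\frac{\dot s}{s}-24A\Big)(q\,\partial_qU-2U).
\]
Substituting Eq.~(\ref{eq-moments}), and writing $y=sq$ and
$\Psi=\Phi-y\Phi'/2=y^4+O(y^5)$, we get
\begin{eqnarray*}
r&=&\left[h-h_2q^2+h_4q^4\right]+h_2\,s^{-2}\left[y^2-\Phi-\Psi\right]\\
&&+\,h_4\,s^{-4}\left[\Psi-y^4\right].
\end{eqnarray*}
Each bracket vanishes at least to fifth order at zero and grows at most like a
fourth power, so each has finite norm. Rescaling the argument of a function by $s$
multiplies its norm by $s^{9/2}$. Therefore $\|r\|=O(s^{5/2})=O(\tau^{-5})$.

Since $u$ and $U$ are nonnegative, $u^2-U^2$ has the sign of $w$. Kato's
inequality, ${\rm sign}(G)\,G''\le|G|''$ in the sense of distributions, turns
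Eq.~(\ref{eq-w}) into
\[
\partial_t|w|\le\partial_q^2\left[(u+U)|w|\right]+|r| .
\]
Multiply by $q^{-11/2}$ and integrate by parts twice. There are no boundary
contributions, because $(u+U)|w|$ is $O(q^7)$ at zero and $O(q^3)$ at infinity.
Eqs.~(\ref{eq-u}) and (\ref{eq-PhiBounds}) give
$u+U\le2Aq^2\le q^2/(6\tau)$, and so
\begin{equation}
\label{eq-contraction}
\dd{}{t}\|w\|\le\frac{11}{2}\cdot\frac{13}{2}\cdot\frac{\|w\|}{6\tau}+\|r\|
=\frac{143}{24}\,\frac{\|w\|}{\tau}+O(\tau^{-5}).
\end{equation}
Hence $\|w\|=O(\tau^{-143/24})$. In scaling variables this reads
\begin{equation}
\label{eq-rate}
\left\|\frac{s^2}{A}\,u\Big(\frac{\cdot}{s},t\Big)-\Phi\right\|
=\frac{\|w\|}{A\,s^{5/2}}=O(\tau^{1/24}),
\end{equation}
since $As^{5/2}$ is of order $\tau^{-6}$.

To return to frequency space, let $\nu_t$ be the distribution of $x=\w/s$ under
the probability measure $\w^3N_\w\,d\w/M_3$. Its second moment is $12$, so the
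family $\nu_t$ is tight, and
\[
\frac{s^2}{A}\,u(y/s,t)=2\int\frac{1-\cos xy}{x^2}\,d\nu_t(x).
\]
By Eq.~(\ref{eq-rate}), any weak limit point, $\nu$, satisfies
$2\int x^{-2}(1-\cos xy)\,d\nu=\Phi(y)$. Differentiating twice and comparing with
Eq.~(\ref{eq-cosine}) identifies $d\nu=\frac12x^3F\,dx$. The whole family
therefore converges. As $M_3\sim2\kappa s^{1/2}$, this proves (A).

The algebraic tail in Eq.~(\ref{eq-tails}) develops even from compactly supported
data, and it is accompanied by a failure of simple scaling for high moments. With
$A_k=M_{2k+1}/(2k)!$, Eq.~(\ref{eq-PME}) gives
\[
\dot A_k=(2k+1)(2k+2)\!\!\sum_{i+j=k+1}\!\!A_iA_j+\frac{P_{2k+1}}{(2k)!},
\]
where $i,j\ge1$. For $k\ge2$ the terms containing $A_1$ add up to
$[\gamma_k/\tau+O(\tau)]A_k$, with $\gamma_k=(k+1)(2k+1)/3$. The remaining terms
are positive and have
$\gamma_i+\gamma_j-\gamma_k=2-\frac43(i-1)(j-1)<1$. By induction on $k$, they are
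integrable after multiplication by $\tau^{\gamma_k}$, and $\tau^{\gamma_k}A_k$ has
a finite positive limit. That is,
\[
M_\sigma\sim{\rm const}\cdot\tau^{-\sigma(\sigma+1)/6},\qquad\sigma=5,7,9,\dots
\]
A naive use of Eq.~(\ref{eq-scaling}) would give $\tau^{-(2\sigma-5)}$, which is
wrong from $\sigma=7$ onwards. For this kernel, ratios of very high moments do not
locate the front.

We turn to (B). The idea is that the spectrum at a given frequency has no time to
change once the front is far beyond it. Let
\[
\zeta(x)=x^{3/2}\!\!\int_0^\infty\!\frac{\xi^3F(\xi)}{x^2+\xi^2}\,d\xi
=x^{3/2}\!\!\int_0^\infty\!\!e^{-y}\,\Phi(y/x)\,dy .
\]
By Eq.~(\ref{eq-PhiBounds}), $\zeta(x)\le\zeta_0$ and $\zeta(x)\to\zeta_0$ as
$x\to0$, where $\zeta_0=3\sqrt\pi/2$ lies between $2$ and $3$. Fix
$0<x\le10^{-4}$. For large $\W$, let $t_\W<t^*$ be a time at which $s=\W/x$.
Statement (A) shows that, as $\W\to\infty$,
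\[
t^*-t_\W\sim\frac{\sqrt{x/\W}}{12\kappa},\qquad
V(\W,t_\W)\sim\kappa\,\zeta(x)\,\W^{-3/2}.
\]
In particular $V(\W,t_\W)\le3\kappa\W^{-3/2}$ for large $\W$. For as long as
$V\le4\kappa\W^{-3/2}$, Eqs.~(\ref{eq-balance}) and (\ref{eq-riccati}) give
\begin{equation}
\label{eq-slow}
0\le\pd{V}{t}\le\frac{224\kappa^2}{\W}+\frac{P_3}{\W^2}
\le\frac{225\kappa^2}{\W}.
\end{equation}
This situation therefore lasts for a time of at least $\W^{-1/2}/(225\kappa)$
after $t_\W$, and less than half of that time has elapsed at $t^*$. Consequently,
for all large $\W$,
\begin{equation}
\label{eq-bridge}
V(\W,t)\le4\kappa\,\W^{-3/2}\quad\mbox{for}\quad
t\le t^*+\frac{\W^{-1/2}}{450\kappa}.
\end{equation}
It follows that $\Delta(t^*)=0$. Choosing $\W_\theta=(450\kappa\theta)^{-2}$, we
also have, for small $\theta$,
\begin{equation}
\label{eq-upper}
\Delta(t^*+\theta)\le V(\W_\theta,t^*+\theta)\le C_1\kappa^4\theta^3,
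\end{equation}
with $C_1=4\cdot450^3$.

Now let $\W\to\infty$ with $\W(t-t^*)^2\to0$. Eventually $t>t_\W$ and
Eq.~(\ref{eq-bridge}) applies. By Eq.~(\ref{eq-slow}),
\[
0\le V(\W,t)-V(\W,t_\W)\le\left[19\kappa\sqrt x+o(1)\right]\W^{-3/2},
\]
while $\Delta(t)=o(\W^{-3/2})$ by Eq.~(\ref{eq-upper}). Since $x$ can be taken
arbitrarily small,
\begin{equation}
\label{eq-Zwake}
\W^{3/2}Z(\W,t)\to\kappa\,\zeta_0 .
\end{equation}
The same holds with $\W$ replaced by $b\,\W$ for any fixed $b>0$. The rescaled
measures $\tilde\mu(d\xi)=\W^{3/2}\mu_t(\W\,d\xi)$ therefore satisfy
\[
\int\frac{\xi^2\,d\tilde\mu}{b^2+\xi^2}\to\frac{\kappa\zeta_0}{b^{3/2}}
=\frac{3\kappa}{\sqrt{2\pi}}\int_0^\infty\frac{\xi^{-1/2}}{b^2+\xi^2}\,d\xi .
\]
The measures $\xi^2(1+\xi^2)^{-1}d\tilde\mu$ have bounded mass on the compact
interval $[0,\infty]$. By uniqueness of the Stieltjes transform, their only weak
limit point is $3\kappa(2\pi)^{-1/2}\xi^{-1/2}(1+\xi^2)^{-1}d\xi$. This has no
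atoms, so we may pass to the limit in the integral of any bounded function with
finitely many discontinuities. We obtain
$\W^{3/2}T(\W,t)\to\sqrt{2/\pi}\,\kappa$ and
$\W^{3/2}u(y/\W,t)\to2\kappa y^{3/2}$. Dominated convergence in
Eq.~(\ref{eq-flux}), justified by Eq.~(\ref{eq-uZ}), gives
$\W\,\Pi\to24\kappa^2$. This proves (B).

The flux in the wake decreases with frequency, so the constant flux state can only
be built after $t^*$. To prove (C), we first show that energy must be lost. Put
$\epsilon=\kappa^4\theta^3$ and $\W=(\kappa\theta)^{-2}$, so that
$\W^2\epsilon=1/\theta$. For small $\theta$, Eq.~(\ref{eq-Zwake}) gives
$Z(\W,t^*)\ge2\epsilon$. Suppose that $\Delta(t^*+\theta)\le\epsilon$. Then
Eqs.~(\ref{eq-balance}) and (\ref{eq-riccati}) imply
\[
Z(\W,t)\ge\epsilon+\W^2\int_{t^*}^tZ(\W,t')^2\,dt',\qquad
t^*\le t\le t^*+\theta ,
\]
and hence $Z\ge\epsilon/[1-(t-t^*)/\theta]$. This is unbounded, whereas $Z\le E$.
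We conclude that $\Delta(t^*+\theta)>\epsilon$. Together with
Eq.~(\ref{eq-upper}), this controls the first ratio in Eq.~(\ref{eq-ratios}).

Next take any $\W\ge4(\kappa\theta)^{-2}$. Integrating Eq.~(\ref{eq-balance})
gives
\[
\theta\,\langle\Pi\rangle=V(\W,t^*+\theta)-Z(\W,t^*)-\theta Z_f .
\]
The first term is at least $\Delta(t^*+\theta)>\epsilon$. It is at most
$C_1\epsilon$ by Eq.~(\ref{eq-upper}), because $V$ decreases with $\W$. For small
$\theta$ we also have $Z(\W,t^*)\le3\kappa\W^{-3/2}\le3\epsilon/8$ and
$\theta Z_f\le\theta P_3/\W^2\le\epsilon/8$. Therefore
\[
\tfrac12\kappa^4\theta^2\le\langle\Pi\rangle\le C_1\kappa^4\theta^2 ,
\]
and, by Eq.~(\ref{eq-riccati}),
\begin{equation}
\label{eq-ZKZ}
\tfrac1{28}\kappa^4\theta^2\le\W^2\langle Z^2\rangle\le C_1\kappa^4\theta^2 .
\end{equation}
It remains to replace $Z$ by $T$. Comparing the filters pointwise gives, for any
$L\ge1$,
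\[
Z(L\W,t)-2L^{-2}Z(\W,t)\le T(\W,t)\le2Z(\W,t).
\]
The right-hand inequality bounds the third ratio from above. The left-hand one,
with Eq.~(\ref{eq-ZKZ}) applied at both $\W$ and $L\W$, gives
\[
\W\,\langle T^2\rangle^{1/2}\ge\kappa^2\theta
\left(\frac{1}{\sqrt{28}\,L}-\frac{2\sqrt{C_1}}{L^2}\right).
\]
The bracket is positive for a sufficiently large absolute constant $L$. This
completes the proof of (C). The crossover between (B) and (C) enters from infinite
frequency at $t^*$ and moves to the left. It is the backward front seen
numerically in \cite{CN2010} and described for the Leith model in \cite{NG2017}.

In conclusion, the scenario which \cite{CN2010} inferred from simulations has been
proved for the 3WKE with the kernel (\ref{eq-kernel}), for arbitrary rapidly
decaying data and forcing. The transient is self-similar, it is steeper than the
KZ spectrum, and KZ scaling spreads from right to left after the singularity. The
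exponent, the amplitude and the scaling function of the transient are all
explicit. The same results give a $k^{-5/2}$ energy spectrum at the singular time
of the random coupling model of Burgers turbulence.

The method depends on the factorisation (\ref{eq-factor}). It does not determine
the exponents of the product kernels with $1<\lambda\le2$ studied in
\cite{CN2010}. After $t^*$ we have obtained scaling laws up to constants, and not
convergence to a profile. Two questions therefore suggest themselves. Does the
backward front also approach a unique self-similar form? And is there, for a
general kernel, a functional which replaces $M_3^5/M_5$ and fixes at least the
sign of the anomaly?

\appendix
\section{The collision integral in weak form}
\label{app-weak}

Multiplying Eq.~(\ref{eq-3WKE}) by $\varphi(\w)$ and integrating, the collision
terms contribute
\[
\iint R(\w_1,\w_2)\left[\varphi(\w_1+\w_2)-\varphi(\w_1)-\varphi(\w_2)\right]
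d\w_1d\w_2 .
\]
Write $\mathcal{E}_\w=\w N_\w$. For the kernel (\ref{eq-kernel}),
\[
2R=(\w_1+\w_2)\,\mathcal{E}_{\w_1}\mathcal{E}_{\w_2}
-\left(\w_2\,\mathcal{E}_{\w_1}+\w_1\,\mathcal{E}_{\w_2}\right)
\mathcal{E}_{\w_1+\w_2}.
\]
By symmetry, the forward term gives twice its integral over $\w_1>\w_2$, and the
two backscatter terms give equal contributions. In the last of these we rename
$\w_1+\w_2$ as $\w_1$. The total is the integral over $\w_1>\w_2$ of
$\mathcal{E}_{\w_1}\mathcal{E}_{\w_2}$ times
\begin{eqnarray*}
&&(\w_1+\w_2)\left[\varphi(\w_1+\w_2)-\varphi(\w_1)-\varphi(\w_2)\right]\\
&&-\,(\w_1-\w_2)\left[\varphi(\w_1)-\varphi(\w_1-\w_2)-\varphi(\w_2)\right].
\end{eqnarray*}
This expression equals $\D[\w\varphi]$. Setting $\varphi=\w\chi$ and symmetrising
gives Eq.~(\ref{eq-weak}).

\section{Existence of solutions and regularity before the singularity}
\label{app-regularity}

Global existence for the random coupling model is established in \cite{BPFS1979}.
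We give a short argument adapted to measures and to forcing. Replace
$\D[\w^2\chi]$ in Eq.~(\ref{eq-weak}) by $\D[c_n\chi]$, with
$c_n=\w^2/(1+\w^2/n^2)$. Since $c_n$ is bounded, the result is a locally Lipschitz
ordinary differential equation in the space of measures with finite
$\int(1+\w^2)\,d|\mu|$. It preserves positivity, because its only negative term is
$-2Ec_n\mu$. The choice $\chi=1+\w^2/n^2$ annihilates the collision term. The
solutions are therefore global, and $\int(1+\w^2/n^2)\,d\mu_t$ is bounded on each
finite time interval, uniformly in $n$. The choice
$\chi=(1+\w^2/n^2)\,\W^2/(\W^2+\w^2)$ then bounds the time integral of the
right-hand side of Eq.~(\ref{eq-flux}), uniformly in $n$ and $\W$. By
Eq.~(\ref{eq-riccati}) and $T\le2Z$,
\begin{equation}
\label{eq-tight}
\int_0^tT(\W,t')^2\,dt'\le C(t)\,\W^{-2}.
\end{equation}
For admissible $\chi$, the integrals $\int\chi\,d\mu_t$ are Lipschitz in $t$,
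uniformly in $n$. A subsequence of the $\mu_t$ therefore converges vaguely for
every $t$, and the limit also obeys Eq.~(\ref{eq-tight}). The functions
$\D[c_n\chi]$ are uniformly bounded and converge locally uniformly. By
Eq.~(\ref{eq-tight}), the region $\max(\w_1,\w_2)>\W$ contributes $O(1/\W)$ to the
time-integrated collision term. The limit is thus a solution.

Now let $\mu_t$ be any solution. By Eqs.~(\ref{eq-balance}) and
(\ref{eq-riccati}), $Y=\W^2V$ satisfies $\dot Y\le14Y^2+P_3$, with
$Y(0)\le M_3(0)$. Since $\W^2Z$ increases to $M_3$ as $\W\to\infty$, the moment
$M_3$ stays bounded for a time depending only on $M_3(0)$ and $P_3$. On any
interval $[0,t_1]$ where $M_3$ is bounded we have $\Pi\le14M_3^2/\W^2$, so that
$\Delta=0$. Furthermore $\W^2u(y/\W)\to M_3y^2/2$, which gives
$\W^2\Pi\to6M_3^2$ boundedly. Multiplying Eq.~(\ref{eq-balance}) by $\W^2$ and
passing to the limit yields $\dot M_3=6M_3^2+P_3$. The argument can be restarted
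from any time in such an interval. It therefore continues for as long as the
solution of this Riccati equation is finite, that is, on all of $[0,t^*)$.

For the higher moments take $\chi=[\W^2\w^2/(\W^2+\w^2)]^k$. This differs from an
admissible function by a constant, so it may be used in Eq.~(\ref{eq-weak}) when
$\Delta=0$. It is increasing and satisfies $\chi(2\w)\le4^k\chi(\w)$ and
$|(\w^2\chi)''|\le C_k\chi$, with $C_k$ independent of $\W$. For $\w_2\le\w_1$,
Taylor's theorem then gives
\[
\left|\D[\w^2\chi]\right|\le C_k'\,\w_2^2\,\chi(\w_1),
\]
so the collision term is at most $C_k'M_3\int\chi\,d\mu_t$. Gronwall's inequality,
followed by the limit $\W\to\infty$, bounds $M_{2k+1}$ on compact subintervals of
$[0,t^*)$. Hence $u$ is smooth in $q$, with derivatives bounded on such intervals.

Finally, take the admissible function $\chi=(1-\cos q\w)/\w^2$, and write
$p(q,t)=\int\chi\,d\mu_t$ and $p_f(q)=\int\chi\,\w f_\w\,d\w$.
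Eqs.~(\ref{eq-weak}) and (\ref{eq-factor}) give
\[
p(q,t)=p(q,0)+t\,p_f(q)-\int_0^tu(q,t')^2\,dt' .
\]
Differentiate twice in $q$, using $\partial_q^2p=E-u$, $p_f''=J-h$ and
$E=E(0)+Jt$. The result is the time integral of Eq.~(\ref{eq-PME}). All the
$q$-derivatives of $u$ are consequently locally Lipschitz in $t$, and
Eq.~(\ref{eq-PME}) holds classically, together with its $q$-derivatives.

\end{document}
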